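\documentclass[11pt]{article}

\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{algorithm}
\usepackage[noend]{algpseudocode}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{definition}[theorem]{Definition}

\newcommand{\eps}{\epsilon}
\DeclareMathOperator{\OPT}{OPT}
\newcommand{\head}[1]{\par\vspace{2mm}\noindent\textbf{#1}\quad}

\title{A short proof for incremental influence maximization}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\begin{abstract}
We give a short proof of Peng's theorem on \emph{dynamic influence maximization} (DIM). The theorem says that under node and edge insertions, in both the Independent Cascade and the Linear Threshold model, a $(1-1/e-\eps)$-approximate set of $k$ seeds can be maintained with probability $1-\delta$ in amortized time $O(k\eps^{-3}\log^4(n/\delta))$. Our proof consists of one deterministic invariant and one Chernoff bound. The greedy rule that selects the seeds also keeps every node in few samples, so the cost of sampling never has to be estimated. The resulting time bound is $O(k\eps^{-3}\log^3(n/\delta))$, and it holds in every execution. One more counting argument gives $O(\eps^{-4}\log^3(n/\delta))$, with no dependence on $k$.
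\end{abstract}

\section{Introduction}
\label{sec:intro}

Influence maximization asks for $k$ nodes of a network from which a random diffusion reaches as many nodes as possible in expectation~\cite{KKT03}. When the network grows, a single new edge can make the current seeds far from optimal, and recomputing them after every insertion is expensive. Peng~\cite[Theorem~3.1]{Peng21} proved that a $(1-1/e-\eps)$-approximate seed set can be maintained through all insertions, with probability $1-\delta$, in amortized time $O(k\eps^{-3}\log^4(n/\delta))$.

Most of that proof is about the cost of sampling. A pilot experiment chooses a sampling rate. An extra, independent family of samples monitors the cost as the graph grows and triggers restarts. Two martingale arguments relate the monitored cost to the real one, and another probabilistic argument counts the restarts. The samples are then passed to a separate dynamic algorithm for maximum coverage, which is analyzed with a potential function. We ask: \emph{does the cost of sampling need a probabilistic analysis at all?}

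\head{Our contribution}
It does not. We prove Peng's theorem for both diffusion models, without advance knowledge of $n$ and with one logarithmic factor fewer (Theorem~\ref{thm:main}). The proof needs no pilot experiment, monitor, martingale, cost-triggered restart or potential function. Apart from the standard live-edge description of the two models, the only outside fact it uses is the Chernoff bound.

The same invariant removes the factor $k$ from the update time, at the price of a factor $\eps^{-1}$ (Theorem~\ref{thm:free}). To our knowledge this bound is new. It is a separate addition, and the proof of Peng's theorem is complete at the end of Section~\ref{sec:upper}. We do not revisit the conditional lower bounds of~\cite{Peng21}, which concern deletions.

\head{Related work}
Reverse reachable sets are due to Borgs et al.~\cite{BBCL14}. They were maintained in changing graphs in~\cite{OAYK16,YWPC16}, and a robust variant of DIM is studied in~\cite{SCXL25}. We know of no proof of Peng's theorem besides the original one. From it we keep the independent sampling of roots, the greedy threshold (see also~\cite{CP21}), and geometric guesses of the optimum, a device used earlier in~\cite{BMKK14}.

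The closest precursor of our stopping rule is the static Bounded Coverage Algorithm of Nguyen et al.~\cite{NTTVD19}. It alternates between drawing complete samples and selecting seeds against a fixed coverage bound, and it saves a factor $k$ in space by storing only the uncovered samples. A phase of our algorithm is a dynamic version of this scheme. Sampling until some node lies in a prescribed number of samples is also the basis of SKIM~\cite{CDPW14}, and Yang et al.~\cite{YWJPC18} use this number to choose sample sizes in dynamic networks. What we add is to let the guess of the optimum fix the sampling rate, and to apply the rule inside the reverse searches. The rule then controls both the quality of the solution and the update time.

For static graphs, Seddighin~\cite{Sed26} and Zhang~\cite{Zha26} recently removed the factor $k$ from the running time. Both cap the reverse searches, and Section~\ref{sec:free} does so too. Seddighin resamples the residual problem in phases, and Zhang reserves some seeds for random nodes. Our argument needs neither.

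\section{Preliminary}
\label{sec:pre}

\head{Dynamics of network}
The graph is initially empty. An update inserts either an isolated node or a new directed edge between existing nodes. We write $G_t=(V_t,E_t)$ for the graph after $t$ updates, so $t=|V_t|+|E_t|\le 2|V_t|^2$. The update sequence is fixed in advance but unknown to the algorithm; Section~\ref{sec:discussion} treats adaptive sequences. Arithmetic operations and uniform draws from $[0,1)$ take unit time.

We use the live-edge form of both diffusion models~\cite{KKT03}, arranged so that an edge never changes its status after it arrives.

\head{Independent Cascade (IC) model}
An edge $(u,v)$ arrives with a probability $p_{u,v}$. It is \emph{live} with that probability, independently of all other edges.

\head{Linear Threshold (LT) model}
An edge $(u,v)$ arrives with a weight $w_{u,v}$, and the weights entering any node sum to at most $1$. Give the edge the interval $[W,W+w_{u,v})$, where $W$ is the total weight of the earlier edges into $v$. Each node $v$ has an independent uniform number $\xi_v\in[0,1)$, and $(u,v)$ is \emph{live} if its interval contains $\xi_v$. At every time, then, $v$ has at most one live incoming edge, which is $(u,v)$ with probability $w_{u,v}$, as the model requires.

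\head{Dynamic influence maximization}
The influence $\sigma_t(X)$ of $X\subseteq V_t$ is the expected number of nodes reachable from $X$ along live edges of $G_t$. It is nondecreasing in $t$. Let $\OPT_t=\max_{|X|\le k}\sigma_t(X)$. A set $S\subseteq V_t$ is $\rho$-approximate at time $t$ if $|S|\le k$ and $\sigma_t(S)\ge\rho\OPT_t$.

\begin{definition}[Reverse reachable set~\cite{BBCL14}]
The reverse reachable (RR) set $R_t(v)$ of a root $v\in V_t$ consists of the nodes that reach $v$ along live edges of $G_t$, including $v$ itself.
\end{definition}

By linearity of expectation,
\begin{equation}
\label{eq:rr}
\sigma_t(X)=\sum_{v\in V_t}\Pr[X\cap R_t(v)\ne\emptyset].
\end{equation}

\section{Maintaining a seed set on a growing network}
\label{sec:upper}

\begin{theorem}
\label{thm:main}
Let $k\ge1$ and $\eps,\delta\in(0,1/2]$. Under node and edge insertions, in both the IC and the LT model, there is a randomized algorithm that, with probability at least $1-\delta$, holds a $(1-1/e-\eps)$-approximate seed set at all times. In every execution its amortized running time is $O(k\eps^{-3}\log^3(n/\delta))$, where $n$ is the current number of nodes.
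\end{theorem}

\head{Technique overview}
The optimum never decreases, so it suffices to wait until it approaches a guess $\tau$, output a good set, and raise the guess. We sample RR sets at a rate for which a set of influence $\tau$ meets about $K\approx k\eps^{-2}\log(n/\delta)$ samples. While the samples grow, a greedy rule tries to cover $(1-1/e)K$ of them. Until it succeeds, \emph{no set of at most $k$ nodes meets $K$ samples}. For an optimal set, this says that the optimum is not much larger than $\tau$. For a single node, it says that each edge into that node has been examined fewer than $K$ times.

\head{Parameters}
Suppose for now that we know a bound $T\ge2$ on the number of updates. Put
\[
\alpha=1-\Big(1-\frac1k\Big)^k,\qquad
\gamma=\frac{\eps}{4}+\frac1{36k},\qquad
P=\lceil\log_{1+\gamma}T\rceil,\qquad
K=\Big\lceil\frac{3}{\gamma^{2}}\ln\frac{2PT^{k+2}}{\delta}\Big\rceil .
\]
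Since $(1-\frac1k)^k\le e^{-1-1/(2k)}\le\frac1e\cdot\frac{2k}{2k+1}\le\frac1e-\frac1{9k}$, we have
\begin{equation}
\label{eq:par}
\alpha-4\gamma\ge1-1/e-\eps,\qquad P=O(\eps^{-1}\log T),\qquad K=O(k\eps^{-2}\log(T/\delta)).
\end{equation}
The term $1/(36k)$ only serves to give $P=O(k\log T)$, so that the bound on $K$ holds however small $\eps$ is.

\subsection{Testing one guess of the optimum}
\label{sec:phase}

\begin{lemma}
\label{lem:phase}
For every $\tau\ge1$ there is a procedure \textsc{Phase}$(\tau)$ that reads the updates in order and may halt with a set $S$ of at most $k$ nodes. Its total running time is always $O(KT\log T)$. With probability at least $1-\delta/(PT)$, the following hold for all $t$.
\begin{itemize}
\item[(a)] If it halts during update $t$, then $\sigma_t(S)\ge(\alpha-\gamma)\tau$.
\item[(b)] If it completes update $t$ without halting, then $(1-\gamma)\OPT_t\le\tau$.
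\end{itemize}
\end{lemma}

The procedure is given in Algorithms~\ref{alg:phase} and~\ref{alg:grow}. A \emph{sample} is a set of nodes grown backwards from a root, and each sample has its own independent choice of live edges. To \emph{test} an edge for a sample is to check whether it is live for that sample. Let $f(X)$ be the number of samples that currently meet $X$, and call a sample \emph{covered} if it meets $S$. The marginal gain $f_S(x)=f(S\cup\{x\})-f(S)$ is the number of uncovered samples containing $x$.

\begin{algorithm}[ht]
\caption{\textsc{Phase}$(\tau)$}
\label{alg:phase}
\begin{algorithmic}[1]
\State Start with $S=\emptyset$, no samples, and an empty graph.
\For{each update in order, after adding it to the graph}
  \If{it inserts a node $v$}
    \For{$j=1,\dots,K$}
      \State With probability $1/\tau$, create an empty sample $R$ and call \textsc{Grow}$(R,v)$.\label{line:coin}
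    \EndFor
  \EndIf
  \If{it inserts an edge $(u,v)$}
    \For{each sample $R$ containing $v$}\label{line:list}
      \State If $(u,v)$ is live for $R$, call \textsc{Grow}$(R,u)$.
    \EndFor
  \EndIf
\EndFor
\end{algorithmic}
\end{algorithm}

\begin{algorithm}[ht]
\caption{\textsc{Grow}$(R,v)$}
\label{alg:grow}
\begin{algorithmic}[1]
\State If $v\in R$, return.
\State $R\gets R\cup\{v\}$.\label{line:add}
\While{$f(S)<\alpha K$ and some node $x$ has $f_S(x)\ge(K-f(S))/k$}
  \State $S\gets S\cup\{x\}$.
\EndWhile
\State If $f(S)\ge\alpha K$, \textbf{halt the whole phase} and output $S$.\label{line:halt}
\For{each edge $(u,v)$ into $v$ read so far}
  \State If $(u,v)$ is live for $R$, call \textsc{Grow}$(R,u)$.
\EndFor
\end{algorithmic}
\end{algorithm}

A \emph{step} is one execution of lines~\ref{line:add}--\ref{line:halt} of \textsc{Grow}, so it adds one node to one sample. \emph{Between steps} refers to any moment at which the phase has not halted and no step is in progress.

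\begin{lemma}[Invariant]
\label{lem:inv}
We always have $|S|\le k$. Between steps, every node $x$ and every set $X$ of at most $k$ nodes satisfy
\[
f_S(x)<\frac{K-f(S)}{k}\qquad\text{and}\qquad f(X)\le f(S\cup X)<K .
\]
\end{lemma}

\begin{proof}
Each selection multiplies $K-f(S)$ by at most $1-1/k$, and enlarging a sample does not increase it. After $k$ selections we would therefore have $f(S)\ge\alpha K$, and the phase would halt.

The first inequality and $f(S)<K$ hold initially. They also hold after any step that does not halt, by the exit condition of the while loop. Hence
$f(S\cup X)\le f(S)+\sum_{x\in X}f_S(x)<K$.
\end{proof}

\begin{proof}[Proof of Lemma~\ref{lem:phase}]
We apply the invariant first to single nodes and then to an optimal set.

\head{Bound on the running time}
By Lemma~\ref{lem:inv} with $X=\{v\}$, a node $v$ lies in fewer than $K$ samples when a step begins. So it never lies in more than $K$. An edge $(u,v)$ is tested only for samples containing $v$, and at most once for each: when the edge arrives or when $v$ joins, whichever is later. Thus each node accounts for at most $K$ coin tosses and $K$ steps, and each edge for at most $K$ tests. This is $O(KT)$ in total.

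Each of these costs $O(\log T)$ amortized time. Store every sample as a balanced search tree, with a flag saying whether it is covered. Store for every node the list of its samples. Keep $f(S)$ in a counter and the gains $f_S(x)$ in a max-heap. Under IC, draw the status of an edge when it is tested. Under LT, draw $\xi_v$ when $v$ joins the sample and store it in the tree. When $v$ joins an uncovered sample, increment its gain. A sample becomes covered when a node of $S$ joins it, or when it is found in the list of a newly selected node. At that moment increment $f(S)$ and decrement the gains of its members. A sample becomes covered at most once and a node is selected at most once, so every pair $(R,v)$ with $v\in R$ is charged $O(1)$ of these operations.

\head{Approximation guarantee}
Imagine that all randomness is drawn in advance. Every pair $(v,j)$, with $v$ a node and $1\le j\le K$, receives a coin of bias $1/\tau$ and its own live edges. Let $F_t(X)$ be the number of pairs with $v\in V_t$ whose coin succeeds and whose RR set $R_t(v)$ meets $X$. This definition does not depend on when the phase halts. So $F_t(X)$ is a sum of independent indicators, and by~\eqref{eq:rr} its mean is $K\sigma_t(X)/\tau$. By the Chernoff bound (Lemma~\ref{lem:chernoff}),
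\begin{equation}
\label{eq:conc}
\Big|\frac{\tau}{K}F_t(X)-\sigma_t(X)\Big|\le\gamma\max\{\tau,\sigma_t(X)\}
\end{equation}
fails with probability at most $2e^{-\gamma^2K/3}\le\delta/(PT^{k+2})$. There are at most $T$ times $t$, and for each at most $T^k$ nonempty sets $X\subseteq V_t$ of size at most $k$. With probability at least $1-\delta/(PT)$, then, \eqref{eq:conc} holds for all of them. Assume that it does.

(a) During update $t$ every sample is a subset of its RR set, so on halting $F_t(S)\ge f(S)\ge\alpha K$. Either $\sigma_t(S)\ge\tau$, or \eqref{eq:conc} gives $\sigma_t(S)\ge\alpha\tau-\gamma\tau$.

(b) Once update $t$ is complete, every sample contains its root and the tail of every live edge into one of its nodes. It therefore equals its RR set. For an optimal set $X$, Lemma~\ref{lem:inv} gives $F_t(X)=f(X)<K$. Either $\OPT_t\le\tau$, or \eqref{eq:conc} gives $(1-\gamma)\OPT_t\le\frac{\tau}{K}F_t(X)<\tau$.
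\end{proof}

\subsection{Raising the guess}
\label{sec:raise}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Let $\tau_i=(1+\gamma)^i$. Run $\textsc{Phase}(\tau_0),\dots,\textsc{Phase}(\tau_{P-1})$ one after another, each with fresh randomness. A phase first replays all past updates and then handles new ones as they arrive. When it halts, its output becomes the maintained set and the next phase, if there is one, starts immediately. The total time is $O(PKT\log T)$. With probability at least $1-\delta/T$, statements (a) and (b) of Lemma~\ref{lem:phase} hold for all phases; assume that they do.

Suppose that exactly $i$ phases have halted once update $t\ge1$ has been processed. Then $i\ge1$, since otherwise $\textsc{Phase}(1)$ would have put the first node into $K$ samples without halting, contrary to Lemma~\ref{lem:inv}. Moreover $(1-\gamma)\OPT_t\le\tau_i$. This follows from (b) if $i<P$, and from $\OPT_t\le T\le\tau_P$ if $i=P$. The maintained set $S$ was output by $\textsc{Phase}(\tau_{i-1})$ while it was reading some update $t'\le t$. By (a),
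\begin{equation}
\label{eq:ratio}
\sigma_t(S)\ge\sigma_{t'}(S)\ge(\alpha-\gamma)\frac{\tau_i}{1+\gamma}
\ge(\alpha-\gamma)\frac{1-\gamma}{1+\gamma}\OPT_t\ge(\alpha-3\gamma)\OPT_t ,
\end{equation}
and this is at least $(1-1/e-\eps)\OPT_t$ by~\eqref{eq:par}.

To dispense with the bound $T$, use $T=2,4,8,\dots$, starting afresh on the stored updates whenever their number exceeds $T$. The failure probabilities $\delta/T$ sum to at most $\delta$. After $t$ updates the values of $T$ used sum to at most $4t$, so by~\eqref{eq:par} the time spent is $O(t\cdot k\eps^{-3}\log^3(t/\delta))$. Finally, $t\le2n^2$.
\end{proof}

\section{Removing the dependence on the budget}
\label{sec:free}

The invariant says more than we have used: every node lies in fewer than $K/k$ \emph{uncovered} samples. Only the covered samples can therefore be responsible for the factor $k$, and we can make them cheap by cutting off long searches.

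\begin{theorem}
\label{thm:free}
Theorem~\ref{thm:main} also holds with amortized running time $O(\eps^{-4}\log^3(n/\delta))$.
\end{theorem}

While $T\le k$ we maintain $V_t$, which is optimal. For $T>k$ we add one rule to \textsc{Phase}: a sample that has made $B=\lceil T/(\gamma k)\rceil$ tests is \emph{frozen} and makes no further tests. The proof of Lemma~\ref{lem:inv} is unaffected.

\begin{lemma}
\label{lem:frozen}
Between steps, at most $\gamma K$ samples are both frozen and uncovered, and the number of nonempty samples plus the number of tests made so far is at most $4KT/(\gamma k)$.
\end{lemma}

\begin{proof}
Consider the nonempty samples that are currently uncovered. Charge each of them to its root, and each of their tests to the tested edge. A sample charges a node only if it contains that node, and an edge only if it contains its head. By Lemma~\ref{lem:inv}, every node and every edge is charged at most $K/k$ times, for a total of at most $KT/k$. So at most $KT/(kB)\le\gamma K$ of these samples are frozen.

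There are $f(S)<K$ covered samples. Together with their tests they contribute at most $K(B+1)\le3KT/(\gamma k)$, because $T/(\gamma k)\ge1$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:free}]
Define $F_t$ from the full RR sets as before. Then \eqref{eq:conc} and statement (a) are unchanged. For (b), every unfrozen sample equals its RR set once update $t$ is complete. A sample counted by $F_t(X)$ thus either meets $S\cup X$ or is frozen and uncovered. For $|X|\le k$, Lemmas~\ref{lem:inv} and~\ref{lem:frozen} give
\[
F_t(X)\le f(S\cup X)+\gamma K<(1+\gamma)K .
\]
So (b) holds with $(1+\gamma)\tau$ in place of $\tau$. The ratio in~\eqref{eq:ratio} becomes $(\alpha-3\gamma)/(1+\gamma)\ge\alpha-4\gamma$, which suffices by~\eqref{eq:par}.

Every step either adds a root or follows a test. By Lemma~\ref{lem:frozen}, a phase makes $O(KT/(\gamma k))$ steps and tests. Two loops of Algorithm~\ref{alg:phase} must be implemented so that they do not cost more than this.

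For line~\ref{line:list}, each node keeps a second list of its samples, from which a frozen sample is deleted when it is first encountered. Each deletion is charged to the step that created the entry.

For line~\ref{line:coin}, we jump from one successful coin to the next. The gap is geometric, and we draw it by binary search for a uniform number in the table $((1-1/\tau)^j)_{0\le j\le K}$. Building the table takes $O(K)=O(KT/k)$ time per phase. There is one draw per sample and at most one more per node. Since $1/\gamma\le36k<36T$, a draw costs $O(\log K)=O(\log(T/\delta))$.

A phase therefore takes $O(\frac{KT}{\gamma k}\log(T/\delta))=O(T\eps^{-3}\log^2(T/\delta))$ time. Multiplying by $P$ and doubling $T$ as in Section~\ref{sec:raise} proves the theorem.
\end{proof}

\section{Discussion}
\label{sec:discussion}

Both theorems remain true when an adversary chooses each update after seeing the seed sets maintained so far, but not the internal state of the algorithm. The argument is that of sketch switching~\cite{BJWY20}. Fix the coins of the adversary and of all phases before a given one. The maintained set does not change while this phase runs. Hence the phase reads a prefix of a sequence that is already determined, namely the one the adversary would produce if the set never changed again. Statements (a) and (b) thus hold with the same probability under this conditioning. The union bound over phases is unchanged, and the time bounds hold in every execution.

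We leave two questions open. (1) Can the update time be reduced to $O(\eps^{-3}\log(n/\delta))$, the expected static cost per node and edge in~\cite{Zha26}? (2) Can a polylogarithmic bound hold for each individual update, without amortization?

\begin{thebibliography}{99}

\bibitem{BMKK14}
A.~Badanidiyuru, B.~Mirzasoleiman, A.~Karbasi, and A.~Krause.
Streaming submodular maximization: Massive data summarization on the fly.
In \emph{KDD}, 2014.

\bibitem{BJWY20}
O.~Ben-Eliezer, R.~Jayaram, D.~P. Woodruff, and E.~Yogev.
A framework for adversarially robust streaming algorithms.
In \emph{PODS}, 2020.

\bibitem{BBCL14}
C.~Borgs, M.~Brautbar, J.~Chayes, and B.~Lucier.
Maximizing social influence in nearly optimal time.
In \emph{SODA}, 2014. arXiv:1212.0884.

\bibitem{CP21}
X.~Chen and B.~Peng.
On the complexity of dynamic submodular maximization.
arXiv:2111.03198, 2021.

\bibitem{CDPW14}
E.~Cohen, D.~Delling, T.~Pajor, and R.~F. Werneck.
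Sketch-based influence maximization and computation: Scaling up with guarantees.
In \emph{CIKM}, 2014. arXiv:1408.6282.

\bibitem{KKT03}
D.~Kempe, J.~Kleinberg, and \'E.~Tardos.
Maximizing the spread of influence through a social network.
In \emph{KDD}, 2003.

\bibitem{NTTVD19}
H.~Nguyen, P.~Thai, M.~Thai, T.~Vu, and T.~Dinh.
Approximate $k$-cover in hypergraphs: Efficient algorithms, and applications.
arXiv:1901.07928, 2019.

\bibitem{OAYK16}
N.~Ohsaka, T.~Akiba, Y.~Yoshida, and K.~Kawarabayashi.
Dynamic influence analysis in evolving networks.
\emph{Proceedings of the VLDB Endowment}, 9(12):1077--1088, 2016.

\bibitem{Peng21}
B.~Peng.
Dynamic influence maximization.
In \emph{NeurIPS}, 2021. arXiv:2110.12602.

\bibitem{SCXL25}
A.~Saha, B.~Cautis, X.~Xiao, and L.~V.~S. Lakshmanan.
Hyperparametric robust and dynamic influence maximization.
In \emph{AAAI}, 2025. arXiv:2412.11827.

\bibitem{Sed26}
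S.~Seddighin.
Maximizing social influence in almost linear time.
arXiv:2609.36236, 2026.

\bibitem{YWJPC18}
Y.~Yang, Z.~Wang, T.~Jin, J.~Pei, and E.~Chen.
Tracking top-$k$ influential vertices in dynamic networks.
arXiv:1803.01499, 2018.

\bibitem{YWPC16}
Y.~Yang, Z.~Wang, J.~Pei, and E.~Chen.
Tracking influential nodes in dynamic networks.
arXiv:1602.04490, 2016.

\bibitem{Zha26}
Z.~Zhang.
Budget-independent influence maximization in nearly linear time.
arXiv:2609.23604, 2026.

\end{thebibliography}

\appendix

\section{Probabilistic tools}

\begin{lemma}[Chernoff bound]
\label{lem:chernoff}
Let $Z$ be a sum of independent $\{0,1\}$-valued random variables, and let $\mu$ be its mean. For every $a>0$,
\[
\Pr[\,|Z-\mu|\ge a\,]\le2\exp\Big(-\frac{a^2}{2\mu+a}\Big).
\]
In particular, for $0<\gamma\le1$, $K>0$ and $a=\gamma\max\{K,\mu\}$, this probability is at most $2e^{-\gamma^2K/3}$.
\end{lemma}

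\end{document}
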